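\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of Offord's Estimate\\ for Zeros of Gaussian Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a domain $G\subseteq\C$ and a vector $\Psi=(\psi_j)_{j=1}^N$ of $N\le\infty$ analytic functions in $G$. We suppose that $\Psi\not\equiv0$ and that the series
$$
\|\Psi(z)\|^2=\sum_j|\psi_j(z)|^2
$$
converges locally uniformly. As a locally uniform limit of its truncations, $\Psi$ is then an analytic map into the Hilbert space $\C^N$, where $\C^\infty$ means $\ell^2$. Take independent random variables $\omega_j$ with the standard complex Gaussian density $\pi^{-1}e^{-|w|^2}$, and form the Gaussian analytic function
$$
\psi(z)=\sum_j\omega_j\psi_j(z)\,.
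$$
Almost surely, this series converges locally uniformly in $G$ \cite[Section~2.2]{HKPV}. We write $n_\omega$ for the measure that counts the zeros of $\psi$ with multiplicities, $m$ for area, $\E$ for expectation, and $\mu=\frac1{2\pi}\Delta\log\|\Psi\|$ for the Riesz measure of the subharmonic function $\log\|\Psi\|$.

Off the discrete set where $\Psi$ vanishes, put
$$
\zeta(z)=\frac{\psi(z)}{\|\Psi(z)\|}\,,\qquad \xi(z)=\log|\zeta(z)|\,.
$$
Each $\zeta(z)$ is a standard complex Gaussian variable, so
\begin{equation}\label{law}
|\zeta(z)|^2\ \text{ has the density }\ e^{-s},\quad s>0\,.
\end{equation}
In particular, $\psi\not\equiv0$ almost surely. Since $n_\omega=\frac1{2\pi}\Delta\log|\psi|$ in the sense of distributions, every $\phi\in C_0^2(G)$ satisfies
\begin{equation}\label{green}
X_\phi:=\int_G\phi\,(dn_\omega-d\mu)=\frac1{2\pi}\int_G\xi\,\Delta\phi\,dm\,.
\end{equation}

Sodin \cite{S1} proved three theorems in this generality: the Edelman--Kostlan formula $\E n_\omega=\mu$, a version of Calabi's rigidity, and Offord's exponential bound for the tails of $X_\phi$. Our main purpose is to simplify the proof of the third. Its established proof goes through a lemma on integrals of $\log|\zeta|$ over arbitrary events. We do without that lemma, and obtain the theorem, with the same constants, from (\ref{law}) and (\ref{green}) in two displayed lines (Section~4). The convexity step that we use appears in work of Sodin and Tsirelson \cite{ST} on another problem.

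Sections~2 and~3 contain proofs of the other two theorems, so that all three are established here at full strength. Those proofs are shorter than the ones in \cite{S1}, but they follow known lines and we claim no new idea in them. In Section~5 we show that convexity also gives the best exponent in Offord's estimate, which is four times the one in \cite{S1}.

\section{The Edelman--Kostlan formula for the mean measure}

\begin{theorem}\label{EK}
For every $\Psi$ as above, $\E n_\omega=\mu$.
\end{theorem}

The formula comes from \cite{EK}. In \cite{S1}, the case $N=\infty$ is reached by approximation from finite $N$. The direct argument below is the one in \cite[Section~1.1]{S2} and \cite[Section~2.4]{HKPV}.

\medskip\noindent{\em Proof of Theorem~\ref{EK}:}
By (\ref{law}), $\xi(z)$ is integrable and its distribution does not depend on $z$. Fubini's theorem therefore applies to (\ref{green}), and shows that $\E X_\phi$ is a constant multiple of $\int_G\Delta\phi\,dm=0$. So the measures $\E n_\omega$ and $\mu$ agree on all test functions. $\Box$

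\section{Calabi's rigidity}

The components of $\Psi$ are called linearly independent if $\sum_jc_j\psi_j\not\equiv0$ for every non-zero square-summable sequence $(c_j)$.

\begin{theorem}\label{rigid}
Suppose that $\Psi_1\colon G\to\C^{N_1}$ and $\Psi_2\colon G\to\C^{N_2}$ each have linearly independent components, and that they give the same measure $\E n_\omega$. Then $N_1=N_2$ and
\begin{equation}\label{unitary}
\Psi_2=g\,U\Psi_1\,,
\end{equation}
where $U$ is a constant unitary operator and $g$ is a zero-free analytic function in $G$.
\end{theorem}

The proof in \cite{S1} uses reproducing kernel spaces; see also \cite[Section~2.5]{HKPV}. We compare Taylor coefficients instead, an idea that goes back to Calabi \cite{Calabi}.

\medskip\noindent{\em Proof of Theorem~\ref{rigid}:}
By Theorem~\ref{EK}, the function $u=\log\|\Psi_2\|-\log\|\Psi_1\|$ has zero distributional Laplacian in $G$. Choose a disk $D\subset G$ in which neither $\Psi_1$ nor $\Psi_2$ vanishes, and translate its center to $0$. In $D$ the function $u$ is smooth and harmonic, so $u=\log|g|$ for some zero-free analytic $g$. Expand
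$$
g(z)\Psi_1(z)=\sum_{k\ge0}a_kz^k\,,\qquad \Psi_2(z)=\sum_{k\ge0}b_kz^k\,,\qquad z\in D\,.
$$
These two vectors have equal norms. Comparing the coefficients of $z^k\bar z^{\,l}$ in the squared norms gives $\langle a_k,a_l\rangle=\langle b_k,b_l\rangle$ for all $k,l$.

If $c$ is orthogonal to every $a_k$, then $\langle\Psi_1,c\rangle$ vanishes in $D$, hence in $G$, and $c=0$ by linear independence. Thus the $a_k$ span a dense subspace of $\C^{N_1}$, and likewise the $b_k$ in $\C^{N_2}$. It follows that $a_k\mapsto b_k$ extends to a unitary operator $U$. This proves that $N_1=N_2$ and that (\ref{unitary}) holds in $D$.

The first coordinate of (\ref{unitary}) expresses $g$ as a quotient of two functions that are analytic in $G$ and not identically zero. So $g$ is meromorphic in $G$, and (\ref{unitary}) holds there by the identity theorem. Taking norms, we get $\log|g|=u$ off a discrete set. Hence $\Delta\log|g|=0$ in $G$, that is, $g$ has no zeros and no poles. $\Box$

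\section{Offord's estimate for the tails}

\begin{theorem}\label{offord}
For every non-zero $\phi\in C_0^2(G)$ and every $\lambda>0$,
$$
\Pr\left\{\Big|\int_G\phi\,(dn_\omega-\E\,dn_\omega)\Big|\ge\lambda\right\}
\le 3\,e^{-2\pi\lambda/\|\Delta\phi\|_{L^1}}\,.
$$
\end{theorem}

\noindent{\em Proof of Theorem~\ref{offord}:}
By Theorem~\ref{EK}, the integral in the statement is $X_\phi$. By (\ref{law}),
\begin{equation}\label{moment}
\E e^{|\xi(z)|}=\int_0^\infty\max(s^{-1/2},s^{1/2})\,e^{-s}\,ds
\le\int_0^1\frac{ds}{\sqrt s}+\int_0^\infty se^{-s}\,ds=3\,.
\end{equation}
Put $L=\|\Delta\phi\|_{L^1}$, so that $dp=|\Delta\phi|\,dm/L$ is a probability measure. Then (\ref{green}), Jensen's inequality and Tonelli's theorem give
\begin{equation}\label{jensen}
\E\exp\frac{2\pi|X_\phi|}{L}\le\E\exp\int_G|\xi|\,dp\le\int_G\E e^{|\xi|}\,dp\le3\,.
\end{equation}
Markov's inequality finishes the proof. $\Box$

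\medskip
Let us compare this with the earlier proof. Following Offord \cite{Offord}, Sodin first estimates $\int_A\log|\zeta|$ for an arbitrary event $A$. The upper bound uses Jensen's inequality. The lower bound uses a splitting of $A$ at a level depending on $\Pr(A)$, together with a small-ball estimate. He then integrates (\ref{green}) over each of the events $\{X_\phi\ge\lambda\}$ and $\{X_\phi\le-\lambda\}$, applies the lemma, solves for the two probabilities, and adds them. The same scheme is followed in \cite[Section~7.1]{HKPV}, \cite[\S3]{NSV} and \cite[Appendix~B]{F}. In the proof above, the integral (\ref{moment}) takes the place of the lemma, and no events are introduced before the last step. Both tails are treated together, and $\phi$ may be complex-valued.

The ingredients are not new. The closest argument that we know is in \cite[Section~5]{ST}. There the finiteness of $\E e^{|\xi|}$ and the convexity of the exponential are used to bound a smoothing of $|\xi|$, on the way to matching the zeros of the Gaussian entire function with a lattice. Jensen's inequality plays a similar role in \cite{BDFZ}. Also, the survey \cite[Section~1.3]{S2} remarks that a uniformly bounded exponential moment of the logarithm suffices for an estimate of Offord's type. What we observe is that the convexity step, taken with respect to $|\Delta\phi|\,dm$, is already a complete proof of the theorem, with its constants $2\pi$ and $3$.

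\section{Remarks}

\noindent{\em 1. The best exponent.}
The proof of (\ref{jensen}) ignores the cancellation $\int\Delta\phi\,dm=0$. Using it gives the following sharper bound, which we have not seen in the literature. Nothing above depends on it.

\begin{theorem}\label{sharp}
For every non-zero real $\phi\in C_0^2(G)$ and every $\lambda>0$,
$$
\Pr\{|X_\phi|\ge\lambda\}\le 2e\cdot e^{-8\pi\lambda/\|\Delta\phi\|_{L^1}}\,.
$$
The number $8\pi$ cannot be increased, even if $2e$ is replaced by another absolute constant.
\end{theorem}

\noindent{\em Proof:}
Again put $L=\|\Delta\phi\|_{L^1}$. Both $dp_\pm=2(\Delta\phi)^\pm\,dm/L$ are probability measures, and (\ref{green}) reads
$$
T:=\frac{4\pi X_\phi}{L}=\iint\big(\xi(z)-\xi(w)\big)\,dp_+(z)\,dp_-(w)\,.
$$
For fixed $z$ and $w$, the Gaussian pair $(\zeta(z),\zeta(w))$ is distributed as $(\alpha\eta_1+\beta\eta_2,\eta_1)$, where $\eta_1,\eta_2$ are independent standard complex Gaussians and $|\alpha|^2+|\beta|^2=1$. Since $|\alpha\eta_1+\beta\eta_2|^2\le|\eta_1|^2+|\eta_2|^2$, for $s\ge0$ we have
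$$
\Pr\{\xi(z)-\xi(w)>s\}\le\Pr\big\{|\eta_2|^2>(e^{2s}-1)|\eta_1|^2\big\}=e^{-2s}\,.
$$
Now apply Jensen's inequality to the convex function $(x-b)^+$, $b\ge0$, as is customary in comparison inequalities for tails. This gives $\E(T-b)^+\le\int_b^\infty e^{-2s}\,ds=\frac12e^{-2b}$, and so $\Pr\{T\ge b+\frac12\}\le e^{-2b}$. Thus $\Pr\{T\ge t\}\le e^{1-2t}$ for $t\ge\frac12$, and for smaller $t$ this bound is trivial. Take $t=4\pi\lambda/L$ and add the same bound for $-\phi$.

For sharpness, let $G=\C$ and $\Psi=(1,z)$. Then $\psi$ has one zero, whose distribution is $d\mu=\pi^{-1}(1+|z|^2)^{-2}dm$. Given $0<r<\frac18$, take a smooth $\chi$ that vanishes off $[r,1]$, increases from $0$ to $1$ on $[r,2r]$, equals $1$ on $[2r,\frac12]$, and decreases to $0$ on $[\frac12,1]$. Put
$$
\phi(z)=\int_{|z|}^\infty\chi(t)\,\frac{dt}{t}\,.
$$
Then $\Delta\phi=-\chi'(|z|)/|z|$, so $L=4\pi$. Since $\phi(z)\le\log^+(1/|z|)$ and $d\mu\le dm/\pi$, we have $\int\phi\,d\mu\le\frac12$. On the disk $|z|\le r$ we have $\phi\ge\log\frac1{4r}$. Hence, for $\lambda=\log\frac1{4r}-\frac12$,
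$$
\Pr\{X_\phi\ge\lambda\}\ge\mu\{|z|\le r\}=\frac{r^2}{1+r^2}\ge\frac{r^2}{2}=\frac1{32e}\,e^{-8\pi\lambda/L}\,.
$$
It remains to note that $\lambda\to\infty$ as $r\to0$. $\Box$

\medskip\noindent{\em 2. Other distributions.}
The Gaussian law enters (\ref{jensen}) only through (\ref{moment}). Let $\psi$ be any random analytic function, almost surely not identically zero. Suppose that, for some deterministic locally integrable $v$ and some $c,M>0$,
$$
\E\exp\big(c\,\big|\log|\psi(z)|-v(z)\big|\big)\le M\qquad\text{for almost every }z\in G\,.
$$
Then the same line, with $\xi=\log|\psi|-v$, yields
$$
\Pr\left\{\Big|\int_G\phi\,dn_\omega-\frac1{2\pi}\int_Gv\,\Delta\phi\,dm\Big|\ge\lambda\right\}
\le M\,e^{-2\pi c\lambda/\|\Delta\phi\|_{L^1}}\,.
$$
This is an explicit form of the extension mentioned in \cite[Section~1.3]{S2}.

\begin{thebibliography}{99}

\bibitem{BDFZ} R. Basu, A. Dembo, N. Feldheim and O. Zeitouni, {\em Exponential concentration for zeroes of stationary Gaussian processes}, arXiv:1709.06760.

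\bibitem{Calabi} E. Calabi, {\em Isometric imbedding of complex manifolds}, Ann. of Math. {\bf 58} (1953), 1--23.

\bibitem{EK} A. Edelman and E. Kostlan, {\em How many zeros of a random polynomial are real?}, Bull. Amer. Math. Soc. {\bf 32} (1995), 1--37.

\bibitem{F} N. Feldheim, {\em Zeroes of Gaussian analytic functions with translation-invariant distribution}, arXiv:1105.3929.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, {\em Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, University Lecture Series {\bf 51}, Amer. Math. Soc., 2009.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, {\em The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions}, arXiv:math/0108212.

\bibitem{Offord} A. C. Offord, {\em The distribution of zeros of power series whose coefficients are independent random variables}, Indian J. Math. {\bf 9} (1967), 175--196.

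\bibitem{S1} M. Sodin, {\em Zeros of Gaussian analytic functions}, Math. Res. Lett. {\bf 7} (2000), 371--381; arXiv:math/0007030.

\bibitem{S2} M. Sodin, {\em Zeroes of Gaussian analytic functions} (survey lecture), arXiv:math/0410343.

\bibitem{ST} M. Sodin and B. Tsirelson, {\em Random complex zeroes, II. Perturbed lattice}, Israel J. Math. {\bf 152} (2006), 105--124; arXiv:math/0309449.

\end{thebibliography}

\end{document}
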